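\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,pgfplots,hyperref}
\pgfplotsset{compat=1.17}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\usw}{\mathrm{usw}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Exact Price of Fairness in\\ Divisible Online Class Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online class matching, items arrive one by one and are matched irrevocably to agents who are partitioned into classes. An algorithm is $\alpha$-class envy-free ($\alpha$-CEF) if every class obtains at least $\alpha$ times its best value for the bundle of any other class. Borst and Springer showed that constant CEF is compatible with more than half of the optimal utilitarian social welfare (USW), and asked for the optimal tradeoff.

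We determine this tradeoff for deterministic algorithms and divisible items. For every $\alpha\in(0,1-1/e]$, the best USW ratio of an $\alpha$-CEF algorithm is exactly
\[
\beta^*(\alpha)=1-\frac{1}{e\alpha}\,W\!\Big(\frac{\alpha}{1-\alpha}\Big),
\]
where $W$ is the Lambert function. For $\alpha>1-1/e$, no positive ratio is possible. Our algorithm improves on the previous one at every fairness level; at $\alpha=1-1/e$, the welfare guarantee rises from $1/2$ to more than $0.543$. The impossibility result also shows that $1-1/e$ is the optimal CEF ratio of deterministic non-wasteful algorithms, for which the best upper bound was $0.677$. For indivisible items, we improve the known $\frac\gamma2$-CEF guarantee to $\frac{\gamma}{1+\gamma}$ with the same welfare guarantee.
\end{abstract}

\section{Introduction}
A platform that hands out requests to providers, or a food bank that hands out donations to shelters, has to commit to each assignment before it sees the next one. Online bipartite matching models this situation. When the only objective is the size of the matching, or \emph{utilitarian social welfare} (USW), the optimal competitive ratio is $1-1/e$. It is attained by RANKING for indivisible items~\cite{KVV} and by water-filling for divisible ones~\cite{KP}.

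The recipients often form groups that expect comparable treatment. Hosseini, Huang, Igarashi and Shah~\cite{HHIS} captured this by partitioning the agents into classes and asking for \emph{class envy-freeness} (CEF): a class should not be able to do much better by taking the items of another class and redistributing them among its own members. For divisible items they gave an algorithm that is $(1-1/e)$-CEF and $\frac12$-USW.

\paragraph{The fairness-efficiency gap.}
Borst and Springer~\cite{BS} were the first to exceed $\frac12$-USW with constant CEF. Their algorithm, Equal Filling Till Threshold (EFTT), is $(1-e^{-\gamma})$-CEF and $B(\gamma)$-USW for any $\gamma\in[0,1]$, where
\[
B(t)=1-\frac{e^{t-1}}{1+t}.
\]
They also gave the upper bound $B(\alpha)$ for non-wasteful $\alpha$-CEF algorithms. The two bounds differ at every positive fairness level. At $\alpha=1-1/e$ they are $0.5$ and $0.576$. Their first open problem is the following.

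\begin{quote}
\emph{What is the largest fraction of the optimal welfare that an $\alpha$-CEF online algorithm can guarantee?}
\end{quote}

\subsection{Our Contributions}
We answer this question for every $\alpha$, for deterministic algorithms with divisible items. Neither of the earlier bounds is tight. With $W$ denoting the inverse of $w\mapsto we^w$ on $[0,\infty)$, the answer is given by
\[
\beta^*(\alpha)=1-\frac{1}{e\alpha}\,W\!\Big(\frac{\alpha}{1-\alpha}\Big).
\]

\paragraph{1. Algorithms with better tradeoffs.}
Our divisible algorithm, \textbf{Equal Filling Till Closure} (EFTC), replaces the fixed threshold of EFTT by a rule that depends on all the loads in a class. Our indivisible algorithm, \textbf{Leveled Ranking}, modifies the Hybrid Ranking algorithm of~\cite{BS}, which is $\frac\gamma2$-CEF and $B(\gamma)$-USW.

\begin{theorem}[Informal: Divisible Matching]\label{thm:i1}
For every $\alpha\in(0,1-1/e]$, EFTC is non-wasteful, $\alpha$-CEF and $\beta^*(\alpha)$-USW.
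\end{theorem}

\begin{theorem}[Informal: Indivisible Matching]
For every $\gamma\in(0,1)$, Leveled Ranking is non-wasteful, $\frac{\gamma}{1+\gamma}$-CEF and $B(\gamma)$-USW.
\end{theorem}

For example, EFTC can be $0.565$-CEF and $0.565$-USW at once, whereas the best common value for EFTT is about $0.547$. Figure~\ref{fig:pof} compares the bounds.

\paragraph{2. A matching impossibility result.}
EFTC is optimal even among algorithms that may discard items.

\begin{theorem}[Informal: Price of Fairness]\label{thm:i3}
A deterministic $\alpha$-CEF algorithm for divisible items has USW ratio at most $\beta^*(\alpha)$ if $\alpha\le 1-1/e$, and USW ratio $0$ if $\alpha>1-1/e$.
\end{theorem}

Non-wasteful algorithms are $\frac12$-USW, so no deterministic one is better than $(1-1/e)$-CEF. This closes a second gap, left open in~\cite{HHIS,HJSSS}. The theorem extends to randomized algorithms whose expected allocation is $\alpha$-CEF. It does not cover the weaker randomized notion for which the upper bound of~\cite{BS} is stated (see Section~\ref{sec:prelim}).

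\paragraph{Techniques.}
Both sides of the characterization are governed by one load profile, in which an $e^{-z}$ fraction of a class has load above $z$, for $z$ up to $-\ln(1-\alpha)$. EFTC withdraws the fairness priority of a set of agents before the mass spent on fairness can become more uneven than this profile. The same inequalities show that the class has by then received enough value to pay for all future envy of these agents.

The adversary forces this profile on almost every class. It sets classes against each other, and shrinks the neighborhood in one class whenever its opponent gains value. A splitting procedure makes a bounded number of classes suffice as the targets of envy. An inequality for monotone paths shows that the algorithm gains nothing by treating two opponents asymmetrically.

\paragraph{Organization.}
Sections~\ref{sec:rw} and~\ref{sec:prelim} cover earlier work and definitions. Section~\ref{sec:div} proves the characterization for divisible items, and Section~\ref{sec:indiv} treats indivisible items. Section~\ref{sec:disc} lists what remains open.

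\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{axis}[width=0.8\textwidth,height=0.48\textwidth,
xmin=0,xmax=0.7,ymin=0.5,ymax=0.64,
xlabel={$\alpha$-CEF},ylabel={$\beta$-USW},
legend pos=south west,legend cell align=left,samples=100]
\addplot[red,dashed,thick,domain=0:0.7]{1-exp(x-1)/(1+x)};
\addlegendentry{Upper bound of~\cite{BS}}
\addplot[black,very thick,domain=0:0.7843]
({x*exp(x)/(1+x*exp(x))},{1-(x+exp(-x))/exp(1)});
\addlegendentry{$\beta^*(\alpha)$}
\addplot[blue,dotted,very thick,domain=0:1]({1-exp(-x)},{1-exp(x-1)/(1+x)});
\addlegendentry{EFTT~\cite{BS}}
\draw[very thick] (axis cs:0.6321,0.5436)--(axis cs:0.6321,0.5);
\end{axis}
\end{tikzpicture}

\medskip
\begin{tabular}{lcccc}
\toprule
$\alpha$ & $0.25$ & $0.5$ & $0.6$ & $1-1/e$\\
\midrule
EFTT~\cite{BS} & 0.619 & 0.565 & 0.520 & 0.500\\
$\beta^*(\alpha)$ & 0.621 & 0.583 & 0.555 & 0.544\\
Upper bound of~\cite{BS} & 0.622 & 0.596 & 0.581 & 0.576\\
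\bottomrule
\end{tabular}
\caption{The optimal tradeoff for deterministic divisible matching, and the earlier bounds.}
\label{fig:pof}
\end{figure}

\section{Related Work}\label{sec:rw}

\paragraph{Online Matching.}
Karp, Vazirani and Vazirani~\cite{KVV} introduced the problem and the upper-triangular instance, on which our adversary builds. Water-filling is due to Kalyanasundaram and Pruhs~\cite{KP}. Our welfare proofs use the primal-dual method of Buchbinder, Jain and Naor~\cite{BJN} and its randomized form due to Devanur, Jain and Kleinberg~\cite{DJK}.

\paragraph{Fair Division.}
Benabbou et al.~\cite{BCEZ} studied envy between groups in the offline setting, valuing a bundle by its best matching to the group. In the online setting, Biburger, Megow and Shahkarami~\cite{BMS} recently considered eligibility constraints. Their fairness notions concern individual agents with additive values and no capacities.

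\paragraph{Fair Online Matching.}
Hosseini et al.~\cite{HHIS} introduced class matching and the Equal Filling rule, which splits each item evenly among the interested classes. Its ratio $1-1/e$ is called optimal for CEF in~\cite{BS}, but the tightness result of~\cite{HHIS} concerns proportionality. For deterministic non-wasteful divisible algorithms, the CEF upper bound in~\cite{HHIS} is $3/4$, and Hajiaghayi et al.~\cite{HJSSS} lowered it to $0.677$. The latter paper also gave a randomized non-wasteful $\frac12$-CEF algorithm for indivisible items, and the first price of fairness bound, $\frac1{1+\alpha}$. Other group objectives in online matching are studied in~\cite{MXX,EDC}.

The work closest to ours is~\cite{BS}. From it we take the two-phase design of equal filling followed by water-filling, and the plan of following a fairness stage of the adversary by upper-triangular instances. Section~\ref{sec:indiv} also reuses its dual function and its way of counting marked agents. The closing rule, the first stage of our adversary and the choice of class orders in Section~\ref{sec:indiv} are new.

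\section{Preliminaries}\label{sec:prelim}
The agents $N$ and their partition into classes $N_1,\dots,N_k$ are known in advance. The items $M$ arrive online, and each reveals the agents who \emph{like} it, also called its neighbors. The input may end at any time, so all guarantees must hold after every item.

\paragraph{Matchings.}
A fractional matching $X$ gives an amount $x_{o,a}\ge0$ of item $o$ to each neighbor $a$, with total at most $1$ at every item and every agent. It is integral if all amounts are $0$ or $1$. The \emph{load} of $a$ is $\sum_o x_{o,a}$, and $a$ is \emph{saturated} if its load is $1$.

\paragraph{Valuations.}
The value $V_i(X)$ of class $i$ is the total load of $N_i$. Its bundle $y_i(X)$ has entries $y_i(X)_o=\sum_{a\in N_i}x_{o,a}$. For $y\in[0,1]^M$, let $V_i^*(y)$ be the maximum size of a fractional matching into $N_i$ that uses at most $y_o$ of each item $o$.

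\paragraph{Notions of Fairness \& Efficiency.}
A matching is \emph{$\alpha$-CEF} if $V_i(X)\ge\alpha V_i^*(y_j(X))$ for all $i,j$. It is \emph{$\beta$-USW} if $\usw(X)=\sum_iV_i(X)$ is at least $\beta\cdot\OPT$, where $\OPT$ is the size of a maximum matching. It is \emph{non-wasteful} if every item with an unsaturated neighbor is fully assigned. An algorithm has one of these properties if its output has it on every instance, with any number of classes. We use weak duality in the following form: if $\xi\in\mathbb R_{\ge0}^{N\cup M}$ satisfies $\xi_o+\xi_a\ge\beta$ on every edge, then $\sum_v\xi_v\ge\beta\cdot\OPT$.

\paragraph{Randomized algorithms.}
As in~\cite{BS}, a randomized algorithm is $\alpha$-CEF if $\EE[V_i(X)]\ge\alpha\,\EE[V_i^*(y_j(X))]$ on every fixed instance, and its welfare is measured in expectation. The condition $\EE[V_i(X)]\ge\alpha V_i^*(\EE[y_j(X)])$ is stronger. Under that condition, outputting $\EE[X]$ is a deterministic $\alpha$-CEF divisible algorithm with the same welfare, so our impossibility result applies.

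\paragraph{The tradeoff curve.}
Given $\alpha\in(0,1-1/e]$, let $\gamma=-\ln(1-\alpha)\in(0,1]$. Since $\alpha<\gamma$, there is a unique $s\in(0,\gamma)$ with
\begin{equation}\label{eq:s}
\alpha e^s=\gamma-s .
\end{equation}
The number $w=\gamma-s$ satisfies $we^w=\alpha e^\gamma=\frac{\alpha}{1-\alpha}$. Hence
\[
\beta^*=\beta^*(\alpha)=1-e^{s-1}.
\]

\begin{proposition}
For every $\alpha\in(0,1-1/e]$ we have $B(\gamma)<\beta^*(\alpha)<B(\alpha)$.
\end{proposition}
\begin{proof}
Comparing derivatives gives $e^\gamma-1>(1+\gamma)\ln(1+\gamma)$. The left side is $we^w$, so $w>\ln(1+\gamma)$ and $e^s<e^\gamma/(1+\gamma)$. For the second inequality, \eqref{eq:s} gives $(1+\alpha)e^s=e^s-s+\gamma\ge1-\ln(1-\alpha)>e^\alpha$, where the last step compares power series.
\end{proof}

Write $t^+=\max\{t,0\}$ and define
\[
\phi(z)=e^{-z}-e^{-\gamma},\qquad G(z)=\big(e^{z-1}-e^{s-1}\big)^+ .
\]
Then $\phi(0)=\alpha$ and $G(1)=\beta^*$. The algorithm will use the first part of the next lemma, and the adversary the second.

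\begin{lemma}\label{lem:profile}
Let $(\ell_a)$ be finitely many numbers in $[0,1]$, let $R(z)=\sum_a(\ell_a-z)^+$, and let $b,c\ge0$.
\begin{enumerate}
\item[(a)] If all $\ell_a\le\gamma$ and $R\le c\phi$ on $[0,\gamma)$, then $\sum_aG(\ell_a)\le(1-\beta^*)\alpha c$.
\item[(b)] If $R\ge c\phi-b$ on $[0,\gamma)$, then $\sum_aG(\ell_a)\ge(1-\beta^*)\alpha c-b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functional $J[f]=e^{s-1}f(s)+\int_s^\gamma e^{z-1}f(z)\,dz$ is linear and monotone. Integration by parts gives
\[
G(\ell)=e^{s-1}(\ell-s)^++\int_s^1e^{z-1}(\ell-z)^+\,dz .
\]
So $\sum_aG(\ell_a)\ge J[R]$, with equality if all $\ell_a\le\gamma$. Direct integration and \eqref{eq:s} give $J[\phi]=(\gamma-s)/e=(1-\beta^*)\alpha$ and $J[1]=e^{\gamma-1}\le1$.
\end{proof}

\section{The Price of Fairness in Divisible Matching}\label{sec:div}

\subsection{Divisible Algorithm}
We begin with the formal version of Theorem~\ref{thm:i1}.

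\begin{theorem}\label{thm:alg}
For every $\alpha\in(0,1-1/e]$, there is a deterministic non-wasteful online algorithm for divisible items that is $\alpha$-CEF and $\beta^*(\alpha)$-USW.
\end{theorem}

For $\theta\in[0,\gamma)$ put
\[
r(\theta)=1-e^{\theta-\gamma}=e^\theta\phi(\theta),\qquad T(\theta)=\theta+r(\theta).
\]
The function $T$ is increasing, and $\theta<T(\theta)<\gamma$.

In \textbf{Equal Filling Till Closure (EFTC)}, every agent starts \emph{open} and may later be \emph{closed} permanently. The \emph{fair load} $\ell_a$ is the mass that $a$ has received in Phase~I below. Each agent also has a \emph{label} $\lambda_a\le\ell_a$, which equals $\ell_a$ as long as $a$ is open. For a class $i$ and $\theta\in[0,\gamma)$, define a set and its \emph{slack} by
\[
S_i(\theta)=\{a\in N_i:\lambda_a>\theta\},\qquad
\sigma_i(\theta)=\sum_{a\in S_i(\theta)}\big(T(\theta)-\ell_a\big).
\]
An arriving item $o$ is poured out continuously in two phases.

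\paragraph{Phase I: Equal Filling (open agents).}
While some of $o$ remains and $o$ has an open neighbor, give $o$ at equal rates to all classes that contain an open neighbor. Inside such a class, raise the open neighbors of least load at equal rates. Whenever the following rule applies, including at the moment when $o$ runs out, apply it before continuing.

\begin{quote}
\textbf{Closing rule.} If $S_i(\theta)$ contains an open agent and $\sigma_i(\theta)=0$, close all open agents of $S_i(\theta)$ and reset the label of every agent of $S_i(\theta)$ to $\theta$.
\end{quote}

\paragraph{Phase II: Water Filling (closed agents).}
Once all neighbors of $o$ are closed, raise its least loaded neighbors across all classes, until $o$ is exhausted or they are all saturated. Fair loads and labels do not change.

\medskip
An agent receives Phase~I mass only while open and Phase~II mass only while closed. In particular, the load of an open agent is its fair load. As an example, a class whose agents all rise together is closed at load $T(0)=\alpha$, whereas EFTT would give it priority up to load $\gamma>\alpha$.

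\begin{lemma}\label{lem:inv}
EFTC is well defined and non-wasteful. At all times, every slack is nonnegative and every fair load is less than $\gamma$.
\end{lemma}
\begin{proof}
Applying the closing rule at $\theta$ leaves $S_i(\theta')$ unchanged for $\theta'<\theta$ and empties it for $\theta'\ge\theta$. It therefore preserves both invariants. Every application closes an agent, so there are at most $|N|$ applications.

Now consider a period of Phase~I with a fixed item and no closing, and fix a class $i$ that receives mass. At the start, every set $S_i(\theta)$ with an open agent has positive slack. Let $\Theta\subset[0,\gamma)$ consist of $0$ and the labels of the class at the start. Let $z$ be the current common load of the agents of the class that have been raised during the period. All current labels lie in $\Theta\cup\{z\}$.

For $\theta\ge z$, neither $S_i(\theta)$ nor its slack has changed. For $\theta<z$, let $\theta'$ be the largest element of $\Theta$ with $\theta'\le\theta$. Then $S_i(\theta)=S_i(\theta')$ and $\sigma_i(\theta)\ge\sigma_i(\theta')$. So it suffices to monitor the finitely many $\theta\in\Theta$ with $\theta<z$. If such a $\theta$ is below the initial water level, its slack starts positive. Otherwise its slack jumps to a positive value as $z$ passes $\theta$, because $T(\theta)>\theta$. In both cases the slack is continuous from then on. Hence no slack becomes negative before the item runs out or a first moment is reached at which the closing rule applies.

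Finally, let $\theta$ be the largest element of $\Theta$ below $z$. All agents of the nonempty set $S_i(\theta)$ have fair load at least $z$. So $\sigma_i(\theta)\ge0$ gives $z\le T(\theta)<\gamma\le1$. Thus Phase~I respects the capacities, and Phase~II ensures non-wastefulness.
\end{proof}

Let $L_i=\sum_{a\in N_i}\ell_a$, and let $K_i(\theta)$ be the set of closed agents of class $i$ with label $\theta$.

\begin{lemma}\label{lem:structure}
At all times, the following hold for every class $i$.
\begin{enumerate}
\item[(a)] Every nonempty set $K_i(\theta)$ has average fair load $T(\theta)$.
\item[(b)] $\sum_{a\in N_i}(\ell_a-z)^+\le(L_i/\alpha)\,\phi(z)$ for all $z\in[0,\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $K_i(\cdot)$ and their fair loads change only through the closing rule. Applied at $\theta$, the rule empties $K_i(\theta')$ for all $\theta'>\theta$ and adds $S_i(\theta)$ to $K_i(\theta)$. The added set has average fair load $T(\theta)$, which proves (a).

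For $K\subseteq N_i$ and $z\in[0,\gamma)$, let
\[
\tau(K,z)=\sum_{a\in K:\ \ell_a>z}\big(T(z)-\ell_a\big).
\]
We show by induction on the closings that $\tau(K_i(\theta),z)\ge0$ whenever $z\ge\theta$. An agent with $\ell_a>z$ either belongs to $S_i(z)$ or is closed with label at most $z$. So just before a closing at $\theta\le z$,
\[
\tau(S_i(\theta),z)=\sigma_i(z)+\sum_{\theta<\theta'\le z}\tau(K_i(\theta'),z)\ge0 .
\]
Since $\tau$ is additive in $K$, this completes the induction. The same decomposition gives
\[
\tau(N_i,z)=\sigma_i(z)+\sum_{\theta'\le z}\tau(K_i(\theta'),z)\ge0 .
\]
With $R(z)=\sum_{a\in N_i}(\ell_a-z)^+$ and $f(z)=|\{a\in N_i:\ell_a>z\}|$, this says $R(z)\le r(z)f(z)$. The function $R$ is continuous, and $R'=-f$ except at finitely many points. Away from those points,
\[
\Big(\frac R\phi\Big)'(z)=\frac{e^{-z}\big(R(z)-r(z)f(z)\big)}{\phi(z)^2}\le0 .
\]
Hence $R(z)/\phi(z)\le R(0)/\phi(0)=L_i/\alpha$.
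\end{proof}

\begin{lemma}\label{lem:usw}
EFTC is $\beta^*$-USW.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:structure}(b) and~\ref{lem:profile}(a), applied to each class, give
\begin{equation}\label{eq:budget}
\sum_{a\in N}G(\ell_a)\le(1-\beta^*)\sum_{a\in N}\ell_a .
\end{equation}
Let $d_a$ be the final load of $a$. Let $m_o$ be the least final load of a neighbor of $o$, with $m_o=1$ if there is none. Set
\[
\xi_a=G(d_a),\qquad \xi_o=\beta^*-G(m_o).
\]
As $G$ is nondecreasing and $G(1)=\beta^*$, these numbers are nonnegative and $\xi_o+\xi_a\ge\beta^*$ on every edge. An item that is not fully assigned has $m_o=1$ and $\xi_o=0$. Therefore $\sum_o\xi_o=\sum_{o,a}x_{o,a}\xi_o$.

Agent $a$ receives its first $\ell_a$ units in Phase~I, and for these we use $\xi_o\le\beta^*$. If $a$ receives Phase~II mass of $o$ at load $z$, then $m_o\ge z$, so $\xi_o\le\beta^*-G(z)$. Consequently
\[
\sum_v\xi_v\le\sum_{a\in N}\Big(G(\ell_a)+\beta^*\ell_a+\int_{\ell_a}^{d_a}\big(G'(z)+\beta^*-G(z)\big)\,dz\Big).
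\]
The integrand is $\beta^*$ for $z<s$ and $1$ for $z>s$. By \eqref{eq:budget}, the right side is at most $\sum_ad_a=\usw(X)$. Weak duality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cef}
EFTC is $\alpha$-CEF.
\end{lemma}
\begin{proof}
Fix classes $i,j$ and consider the final state. Let $C$ be the set of closed agents of class $i$, and let $O$ be the set of items liked by an agent of $N_i\setminus C$. An item $o\in O$ is distributed entirely in Phase~I, with class $i$ taking part throughout. So $y_j(X)_o\le y_i(X)_o$. Agents outside $C$ can use only items of $O$, and thus
\begin{equation}\label{eq:cover}
V_i^*(y_j(X))\le U_i:=|C|+\sum_{o\in O}y_i(X)_o .
\end{equation}

Suppose that $a\in C$ received Phase~I mass of $o$ at a load greater than its final label $\lambda_a$. At that time all open neighbors of $o$ in class $i$ had load greater than $\lambda_a$. Those still open when the label of $a$ was last reset were closed by that reset, so $o\notin O$. Hence at least $\ell_a-\lambda_a$ of the fair load of $a$ comes from items outside $O$. By Lemma~\ref{lem:structure}(a),
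\begin{equation}\label{eq:U}
U_i\le|C|+L_i-\sum_{a\in C}(\ell_a-\lambda_a)
=L_i+\sum_{a\in C}\big(1-r(\lambda_a)\big)
=L_i+(1-\alpha)\sum_{a\in C}e^{\lambda_a}.
\end{equation}

To bound the last sum, we integrate the slacks. Let $\omega=\alpha/\phi$ on $[0,\gamma)$. Then $\omega(0)=1$, $\omega'=\omega/r>0$ and $r(\theta)\omega(\theta)=\alpha e^\theta$. For any constant $\ell$,
\[
\frac{d}{d\theta}\big[(\theta-\ell)\,\omega(\theta)\big]=\big(T(\theta)-\ell\big)\,\omega'(\theta).
\]
Agent $a$ belongs to $S_i(\theta)$ exactly when $\theta<\lambda_a$. So Lemma~\ref{lem:inv} gives
\[
0\le\int_0^\gamma\sigma_i(\theta)\,\omega'(\theta)\,d\theta
=\sum_{a\in N_i}\big(\ell_a-(\ell_a-\lambda_a)\,\omega(\lambda_a)\big)
=L_i-\alpha\sum_{a\in C}e^{\lambda_a}.
\]
The last step uses $\lambda_a=\ell_a$ for open agents and Lemma~\ref{lem:structure}(a) for closed ones. Substituting into \eqref{eq:U}, we obtain
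\begin{equation}\label{eq:Ufinal}
\alpha U_i\le L_i\le V_i(X).
\end{equation}
Together with \eqref{eq:cover}, this proves the lemma.
\end{proof}

Lemmas~\ref{lem:inv}, \ref{lem:usw} and~\ref{lem:cef} prove Theorem~\ref{thm:alg}.

\subsection{Impossibility Result}
The following is the formal version of Theorem~\ref{thm:i3}. It does not assume non-wastefulness.

\begin{theorem}\label{thm:ub}
If a deterministic online algorithm for divisible items is $\alpha$-CEF and $\beta$-USW with $\alpha,\beta>0$, then $\alpha\le1-1/e$ and $\beta\le\beta^*(\alpha)$.
\end{theorem}

We need two lemmas. The first will rule out any benefit from treating two opposing classes differently.

\begin{lemma}\label{lem:path}
Let $z\in[0,1]$. Let $u,v:[0,1]\to(0,1]$ be continuous, piecewise linear and nonincreasing, with $u(0)=v(0)=1$. If
\[
\int_0^1\frac{-u'}{v}\,dt\le z\qquad\text{and}\qquad\int_0^1\frac{-v'}{u}\,dt\le z,
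\]
then $u(1)+v(1)\ge2e^{-z}$.
\end{lemma}
\begin{proof}
By symmetry assume $v(1)\le u(1)$, and let $\rho=\sqrt{v(1)/u(1)}\in(0,1]$. The AM--GM inequality gives $\frac2u\le\frac\rho v+\frac{v}{\rho u^2}$. Therefore
\[
\frac{d}{dt}\Big(-2\ln u-\frac{v}{\rho u}\Big)
=(-u')\Big(\frac2u-\frac{v}{\rho u^2}\Big)+\frac{-v'}{\rho u}
\le\rho\,\frac{-u'}{v}+\frac1\rho\,\frac{-v'}{u}.
\]
Integrating, and using $z\le1$ and $\rho+1/\rho\ge2$, we get
\[
-2\ln u(1)-\rho+\frac1\rho\le z\Big(\rho+\frac1\rho\Big)\le2z+\rho+\frac1\rho-2 .
\]
So $u(1)\ge e^{-z}e^{1-\rho}$, and $u(1)+v(1)\ge e^{-z}(1+\rho^2)e^{1-\rho}$. The function $(1+\rho^2)e^{1-\rho}$ has derivative $-(1-\rho)^2e^{1-\rho}\le0$ and equals $2$ at $\rho=1$. It is thus at least $2$ on $(0,1]$.
\end{proof}

The second lemma is the upper-triangular bound of~\cite{KVV} with initial loads. A version of it appears in~\cite{BS}.

\begin{lemma}\label{lem:tri}
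Suppose that $p$ agents have load at least $z\in[0,1]$. Against any deterministic algorithm, one can send $p$ items that can be perfectly matched to these agents, of which the algorithm assigns total mass at most $p(1-e^{z-1})+1$.
\end{lemma}
\begin{proof}
For $q=p,\dots,1$, send an item liked by exactly the $q$ remaining agents, and then remove one of least load. Let $g_q\le1$ be the mass assigned from this item. It raises the average load of the remaining agents by $g_q/q$, and a removal does not lower that average. Hence $\sum_qg_q/q\le1-z$. With $c=pe^{z-1}$,
\[
\sum_qg_q\le c(1-z)+\sum_{q=1}^p\Big(1-\frac cq\Big)^+
\le c(1-z)+1+\int_c^p\Big(1-\frac cq\Big)dq=p-c+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We may assume $\alpha<1$, since a $1$-CEF algorithm is also $0.9$-CEF. Choose $n$ with $m=\lfloor\alpha n\rfloor\ge1$, and note that $m<n$. Put $D=(m+1)^{4m}$. Take an even $k>2D$ and an integer $Q>(kn+D(n+1))/\beta$.

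There are $k$ classes, each with $n$ \emph{core} agents and $Q$ \emph{reserve} agents. Core agents start \emph{active}, and the adversary \emph{retires} some of them over time. Let $c_i$ be the current total load of the core of class $i$, and call $\lfloor c_i\rfloor$ its \emph{score}.

\medskip\noindent\textbf{Stage 1.}
A \emph{duel} is a pair $(A,A')$ of disjoint nonempty sets of classes, called its sides, with $|A|=|A'|$. All classes on one side have the same score, and the number of retired agents in each class equals the score of the opposite side. We begin with one duel, whose sides are two halves of the $k$ classes. A duel is \emph{final} if both scores are $m$.

While there is a duel that is not final, pick one and name its sides so that $A'$ has score less than $m$. Play the following \emph{round}.
\begin{enumerate}
\item Choose a \emph{host} $h\in A$. Send items one at a time. Each is liked by the reserve of $h$ and by the active agents of those classes $i\in A\cup A'$ that currently have $c_i<m$. Stop as soon as at least $|A|$ classes have increased their score in this round.
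\item Call exactly $|A|$ of these classes \emph{fast}, including all whose score had increased before the last item. The other $|A|$ classes of the duel are \emph{slow}. The number of fast classes on either side equals the number of slow classes on the other. So we can pair $A$ with $A'$ in such a way that each pair has one fast and one slow class.
\item Discard the pair that contains $h$. Group the other pairs $(i,j)\in A\times A'$ by $(\lfloor c_i\rfloor,\lfloor c_j\rfloor)$. In each of their classes, retire active agents of least load until the number of retired agents equals the score of the partner. The groups are now duels, and they replace $(A,A')$ as its \emph{children}.
\end{enumerate}

A core receives mass only from items that arrive while $c_i<m$. So $c_i<m+1$ throughout this stage, and scores never exceed $m$. A slow class can increase its score only through the last item of the round. Therefore
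\begin{equation}\label{eq:step}
\begin{gathered}
\text{from a duel to a child, one side's score rises by at least $1$,}\\
\text{and the other side's score rises by at most $1$.}
\end{gathered}
\end{equation}
A duel has at most $(m+1)^2$ children, and non-final duels have depth less than $2m$. Hence at most $D$ rounds are played, regardless of $k$.

\begin{claim}\label{cl:host}
In every round, the reserve of the host receives mass less than $n+1$.
\end{claim}
\begin{proof}
Suppose that after some item the reserve of $h$ holds mass at least $n$. We show that every $i\in A'$ then has $c_i\ge m$. All classes of $A'$ have then increased their score, and the round stops.

Assume that $c_i<m$ for some $i\in A'$. Then each item of the present round and its ancestors was liked by all agents of class $i$ that were active when it arrived. These are the only items that $h$ has received. The $t$-th retired agent of class $i$ was retired at a time when $c_h\ge t$. It therefore likes all items that make up the first $t$ units of the core mass of $h$, and we may give it the $t$-th unit. The active agents of class $i$ like all items held by the reserve of $h$, and can be saturated with that mass. Thus $V_i^*(y_h(X))\ge n$.

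Class $i$ has never been a host, so $V_i(X)=c_i<m\le\alpha n$. This contradicts $\alpha$-CEF.
\end{proof}

By the claim, the algorithm holds mass at most $kn+D(n+1)<\beta Q$ throughout Stage~1. If the stage reached $Q$ items, they could all be matched to the reserves of their hosts, contradicting $\beta$-USW. So Stage~1 ends after fewer than $Q$ items, and all of them can be matched to reserve agents.

At least $k-2D$ classes survive in final duels. Pair the two sides of each final duel arbitrarily. From now on $c_i$ refers to the end of Stage~1, and $\ell_a$ denotes the load of $a$ at that time.

\begin{claim}\label{cl:pair}
For each surviving pair $(i,j)$ and each $z\in[0,1]$,
\[
\sum_{a}(\ell_a-z)^+\ge2n\,(\alpha-1+e^{-z})-6,
\]
where $a$ ranges over the cores of classes $i$ and $j$.
\end{claim}
\begin{proof}
Think of each assignment as being poured continuously. Let $n_i(x)$ be the number of active agents of class $i$ while its core mass passes $x$. Let $\bar x$ be the largest number in $[0,c_i]$ with $\int_0^{\bar x}dx/n_i(x)\le z$. Define $n_j$ and $\bar y$ in the same way for class $j$.

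Mass $dx$ raises the average load of the active agents by $dx/n_i(x)$, and retirements do not lower it. So if $\bar x<c_i$, the agents that are active when the core mass reaches $\bar x$ have average load at least $z$. All later mass of the class goes to these agents. The core of class $i$ therefore contributes at least $c_i-\bar x$ to the sum in the claim, which is also trivially true if $\bar x=c_i$. Likewise, class $j$ contributes at least $c_j-\bar y$.

Classes $i$ and $j$ were on opposite sides in all of their rounds. Draw a monotone path $(x(t),y(t))$, $t\in[0,1]$, from $(0,0)$ to $(c_i,c_j)$, with two axis-parallel segments per round that record the gains of the two cores. In each round, move first the coordinate of a class whose score rises by at most $1$. Such a class exists by \eqref{eq:step}.

Let $b$ be the score of $j$ at the start of a round. While $x$ moves in this round, $n_i(x)=n-b$. Also $y<b+2$, because either $y$ has not moved yet or the score of $j$ rises by at most $1$. Thus $n_i(x)\le n+2-y$ whenever $x$ moves. Symmetrically, $n_j(y)\le n+2-x$ whenever $y$ moves. Put
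\[
u=1-\frac{\min\{x,\bar x\}}{n+2},\qquad v=1-\frac{\min\{y,\bar y\}}{n+2}.
\]
Integrating along the path,
\[
\int_0^1\frac{-u'}{v}\,dt\le\int_{x\le\bar x}\frac{dx}{n+2-y}\le\int_0^{\bar x}\frac{dx}{n_i(x)}\le z,
\]
and the same holds with the two classes exchanged. Lemma~\ref{lem:path} gives $\bar x+\bar y\le2(n+2)(1-e^{-z})$. The claim follows because $c_i+c_j\ge2m\ge2\alpha n-2$.
\end{proof}

At $z=1$ the left side of Claim~\ref{cl:pair} is zero. So $\alpha\le1-1/e+3/n$ for all large $n$, which proves $\alpha\le1-1/e$.

In particular, $\gamma$, $s$, $\phi$ and $G$ are defined, and the right side of Claim~\ref{cl:pair} is $2n\phi(z)-6$. By Lemma~\ref{lem:profile}(b) and $c_i+c_j\le2\alpha n+2$, the cores of each surviving pair satisfy
\[
\sum_aG(\ell_a)\ge(1-\beta^*)\,2\alpha n-6\ge(1-\beta^*)(c_i+c_j)-8 .
\]
Let $V$ be the total core mass of the surviving classes, and let $P$ be the set of their core agents with $\ell_a>s$. Since $G$ vanishes on $[0,s]$, summing over the at most $k/2$ pairs yields
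\begin{equation}\label{eq:G}
\sum_{a\in P}G(\ell_a)\ge(1-\beta^*)V-4k .
\end{equation}

\medskip\noindent\textbf{Stage 2.}
Split $P$ into at most $n+1$ groups according to the value of $z=\lfloor n\ell_a\rfloor/n$, and apply Lemma~\ref{lem:tri} to each group. For $a\in P$ we have
\[
1-e^{z-1}\le1-e^{\ell_a-1}+\frac1n=\beta^*-G(\ell_a)+\frac1n .
\]
As $|P|\le kn$, the algorithm gains at most $\beta^*|P|-\sum_{a\in P}G(\ell_a)+k+n+1$ in this stage.

In Stage~1 it placed $V$ on surviving cores, at most $2Dn$ on discarded cores and at most $D(n+1)$ on reserves. With \eqref{eq:G}, this gives
\[
\usw(X)\le\beta^*(V+|P|)+5k+n+1+D(3n+1).
\]
Stage~1 contains at least $V$ items. An offline solution matches them to reserves and matches the items of Stage~2 to $P$. So $\OPT\ge V+|P|\ge(k-2D)m$, and
\[
\beta\le\beta^*+\frac{5k+n+1+D(3n+1)}{(k-2D)m}.
\]
Letting $k\to\infty$ gives $\beta\le\beta^*+5/m$. Letting $n\to\infty$ completes the proof.
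\end{proof}

\begin{remark}
For non-wasteful algorithms, two classes already force $\alpha\le1-1/e$. Play a single duel with one item per round, with no host and no discarding. If all active agents of a class with $c_i<m$ are saturated, send $n$ items liked by them and by $n$ reserve agents of the other class. These items must go to the reserve, and the proof of Claim~\ref{cl:host} gives a contradiction. Hence every item is fully assigned and both scores reach $m$. Scores rise by at most $1$ per round, so Claim~\ref{cl:pair} applies with $z=1$.
\end{remark}

\section{The Price of Fairness in Indivisible Matching}\label{sec:indiv}

\subsection{Leveled Ranking}

\begin{theorem}\label{thm:indiv}
For every $\gamma\in(0,1)$, there is a randomized non-wasteful online algorithm for indivisible items that is $\frac{\gamma}{1+\gamma}$-CEF and $B(\gamma)$-USW.
\end{theorem}

In this section $\gamma$ is a free parameter. As in Hybrid Ranking~\cite{BS}, fix an order of the agents, draw independent uniform ranks $\mu_a\in[0,1]$, and let $N'=\{a:\mu_a\le\gamma\}$. When $o$ arrives, let $Z_o$ be the set of classes in which $o$ has an unmatched neighbor from $N'$. Draw an order $\pi_o$ of the classes from a distribution specified below.
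\begin{enumerate}
\item If $Z_o\ne\emptyset$, take the first class of $Z_o$ in the order $\pi_o$. Match $o$ to its first unmatched neighbor from $N'$ in that class.
\item Otherwise, match $o$ to its unmatched neighbor of least rank, if there is one.
\end{enumerate}
Hybrid Ranking corresponds to a uniform $\pi_o$. We instead favor the classes that are unlikely to belong to $Z_o$.

The law of $Z_o$, taken over all ranks and all earlier orders, is determined by the input so far. For an order $\pi$, let $q^\pi_i$ be the probability under this law that $i$ is the first class of $Z_o$ in $\pi$. Let $q(o)$ be the point of least Euclidean norm in the convex hull of the vectors $q^\pi$. The next claim is a special case of the structure of minimum-norm polymatroid bases, due to Fujishige~\cite{Fuj}.

\begin{claim}\label{cl:sorted}
The vector $q=q(o)$ is a convex combination of vectors $q^\pi$ in which every $\pi$ lists the classes by nondecreasing $q_i$.
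\end{claim}
\begin{proof}
Write $q$ as any convex combination of the $q^\pi$. Minimality gives $\langle q,q^\pi\rangle\ge\|q\|^2$ for all $\pi$, so every $\pi$ in the support minimizes $\langle q,q^\pi\rangle$. This inner product is the expected $q$-value of the class that $\pi$ selects from $Z_o$, counted as $0$ if $Z_o=\emptyset$. A sorted order always selects a class of least $q$-value in $Z_o$. Hence every $\pi$ in the support does so almost surely. Sorting such a $\pi$ by $q$-value, with ties broken as in $\pi$, therefore leaves $q^\pi$ unchanged.
\end{proof}

\textbf{Leveled Ranking} draws $\pi_o$ from such a combination, using fresh randomness. The distribution depends only on the input, and not on the outcomes of earlier random choices. On a fixed instance, the orders are therefore independent of each other and of the ranks, and $q(o)_i$ is the probability that class $i$ receives $o$ in step~1. Step~2 ensures non-wastefulness. We make no claim of polynomial running time.

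\begin{lemma}
Leveled Ranking is $B(\gamma)$-USW.
\end{lemma}
\begin{proof}
We check that the argument of~\cite{BS,DJK} works for any fixed orders $\pi_o$. Let $g(z)=e^{\gamma-1}/(1+\gamma)$ for $z\le\gamma$, and $g(z)=e^{z-1}$ for $z>\gamma$. This function is nondecreasing. If $o$ is matched to $a$, set $\xi_a=g(\mu_a)$ and $\xi_o=1-g(\mu_a)$. Unmatched vertices get $0$, so $\sum_v\xi_v=\usw(X)$.

Fix an edge $(o,a)$ and all ranks except $\mu_a$. Compare the actual run with the run in which $a$ is deleted and the same orders are used. Each item takes its best unmatched neighbor under a preference order along which $\max\{\mu_b,\gamma\}$ is nondecreasing. The two runs use the same preferences on $N\setminus\{a\}$. By induction over the items, every agent that is unmatched in the run without $a$ is also unmatched in the actual run.

Let $\theta=\max\{\mu_b,\gamma\}$ if $o$ is matched to $b$ in the run without $a$, and let $\theta=1$ if $o$ is unmatched there. The comparison gives $\xi_o\ge1-g(\theta)$ for every value of $\mu_a$. If $\theta=\gamma$, this bound equals $B(\gamma)$.

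If $\theta>\gamma$, then $a$ is matched whenever $\mu_a<\theta$. Indeed, if $a$ is still unmatched when $o$ arrives, the two runs agree so far and $o$ takes $a$. Averaging over $\mu_a$,
\[
\EE[\xi_a+\xi_o]\ge\int_0^\theta g(z)\,dz+1-g(\theta)=B(\gamma).
\]
Weak duality, applied to $\EE[\xi]$, proves the lemma.
\end{proof}

\begin{lemma}
Leveled Ranking is $\frac{\gamma}{1+\gamma}$-CEF.
\end{lemma}
\begin{proof}
Implement step~1 as follows. Go through the classes in the order $\pi_o$. Within a class, go through the neighbors of $o$ that have not been probed before, in the fixed order, and \emph{probe} whether each lies in $N'$. At the first success, match $o$ to that agent and stop. This is the same algorithm, because an agent of $N'$ is unmatched exactly when it has not been probed.

Fix classes $i\ne j$. Let $C$ be the set of agents of class $i$ that are ever probed, and let $F_i$ be the number of items that class $i$ receives in step~1. Given the orders and the results of all earlier probes, each probe succeeds with probability $\gamma$. Hence $\EE[F_i]=\gamma\,\EE|C|$.

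Let $O$ be the set of items that go to class $j$ and are liked by an agent of $N_i\setminus C$. Then $V_i^*(y_j(X))\le|C|+|O|$. An item $o\in O$ has an unprobed neighbor in class $i$. It was therefore matched in step~1, with $j$ before $i$ in $\pi_o$. By Claim~\ref{cl:sorted}, this requires $q(o)_j\le q(o)_i$. Thus
\[
\EE|O|\le\sum_{o:\ q(o)_j\le q(o)_i}q(o)_j\le\sum_oq(o)_i=\EE[F_i].
\]
Since $F_i\le V_i(X)$, we conclude that $\EE[V_i^*(y_j(X))]\le(1/\gamma+1)\,\EE[V_i(X)]$.
\end{proof}

The two lemmas prove Theorem~\ref{thm:indiv}.

\section{Discussion \& Open Questions}\label{sec:disc}
By Theorems~\ref{thm:alg} and~\ref{thm:ub}, a deterministic divisible algorithm with positive guarantees $(\alpha,\beta)$ exists if and only if $\alpha\le1-1/e$ and $\beta\le\beta^*(\alpha)$. Requiring non-wastefulness does not shrink this region. Neither does requiring $\alpha$-proportionality, as Appendix~\ref{app:prop} shows.

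Three questions remain. (1) Can a randomized algorithm exceed $\beta^*$ when envy is measured by $\EE[V_i^*(y_j(X))]$? (2) What is the optimal tradeoff for indivisible items, and can a non-wasteful algorithm exceed $\frac12$-CEF there? (3) Our welfare bound uses many classes. What is the optimal tradeoff for a fixed number of them?

\appendix
\section{Class Proportionality}\label{app:prop}
Following~\cite{HHIS}, let $\mathrm{prop}_i=\max_{X'}\min_jV_i^*(y_j(X'))$, where $X'$ ranges over fractional matchings. A matching $X$ is \emph{$\alpha$-CPROP} if $V_i(X)\ge\alpha\cdot\mathrm{prop}_i$ for all $i$.

\begin{theorem}
For every $\alpha\in(0,1-1/e]$, EFTC is $\alpha$-CPROP.
\end{theorem}
\begin{proof}
Let $C$, $O$ and $U_i$ be as in the proof of Lemma~\ref{lem:cef}. Each item of $O$ is fully assigned, and class $i$ holds a largest share of it. So $y_i(X)_o\ge1/k$ for $o\in O$. For any matching $X'$,
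\[
\sum_{j=1}^kV_i^*(y_j(X'))\le\sum_{j=1}^k\Big(|C|+\sum_{o\in O}y_j(X')_o\Big)\le k|C|+|O|\le kU_i .
\]
Hence $\mathrm{prop}_i\le U_i$, and \eqref{eq:Ufinal} completes the proof.
\end{proof}

\end{document}
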